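\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mf}{\mathfrak{m}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Crossing graphs and Veronese ideals]{Crossing graphs and componentwise linear intersections of Veronese ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $J\subseteq[n]$, let $\mf_J\subset k[x_1,\dots,x_n]$ be generated by the variables indexed by $J$. Francisco and Van Tuyl proved that $I=\mf_{J_1}^{a_1}\cap\cdots\cap\mf_{J_s}^{a_s}$ is componentwise linear if $s\le 3$, or if any two of the sets $J_i$ cover $[n]$. Form a graph by joining $i$ and $j$ when $J_i$ and $J_j$ cross. We prove that $I$ is componentwise linear whenever each connected component of this graph is a tree or has a triangle as its only cycle, and that no other graph forces this conclusion. For $s=4$ we give a necessary and sufficient condition on the sets and the exponents. For $s=5$, for intersections of codimension two, and for fat coordinate lines, we determine the sets for which every choice of exponents gives a componentwise linear ideal. All results hold over an arbitrary field.
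\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Fix a field $k$, and let $R=k[x_1,\dots,x_n]$. Each nonempty subset $J$ of $[n]=\{1,\dots,n\}$ determines a prime ideal $\mf_J=(x_j\mid j\in J)$. In this paper we ask which of the ideals
\begin{equation}\label{e.I}
I=\mf_{J_1}^{a_1}\cap\cdots\cap\mf_{J_s}^{a_s},\qquad a_1,\dots,a_s\ge 1,
\end{equation}
are componentwise linear. Following Francisco and Van Tuyl \cite{FVT}, we call $I$ an {\bf intersection of Veronese ideals}. Our main theorem is phrased in terms of a graph that records the relative position of the sets $J_i$.

\begin{definition}\label{d.cross}
Two subsets $J$ and $K$ of a set $V$ {\bf cross} if $J\cap K$, $J\setminus K$, $K\setminus J$, and $V\setminus(J\cup K)$ are all nonempty. The {\bf crossing graph} of $J_1,\dots,J_s$ has vertex set $[s]$, with $i$ adjacent to $j$ when $J_i$ and $J_j$ cross. A graph is {\bf admissible} if each of its connected components is a tree or has a triangle as its only cycle.
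\end{definition}

Write $(I_d)$ for the ideal generated by the forms of degree $d$ in $I$. Herzog and Hibi \cite{HH} call $I$ {\bf componentwise linear} if every $(I_d)$ has a linear resolution. For squarefree monomial ideals, this property is Alexander dual to sequential Cohen-Macaulayness \cite{HH,HRW}. The ideals \eqref{e.I} include all symbolic powers of squarefree monomial ideals, as well as the ideals of fat coordinate points and of tetrahedral curves.

The starting point for our work is the main result of \cite{FVT}: the ideal $I$ is componentwise linear if $s\le3$, or if $J_i\cup J_j=[n]$ for all $i\ne j$. Mohammadi and Moradi \cite[Theorem 2.5]{MM} showed that one arbitrary set may be added to a family of the second kind. Other known families come from totally balanced hypergraphs. Qureshi and Bandari \cite{QB} treat several of these, and the work of Bijender, Kumar, and Kumar \cite{BKK} covers the facets of a simplicial tree with arbitrary exponents. Ficarra, Moradi, and R\"omer \cite[Theorem 2.3]{FMR} treat the complements of the maximal cliques for three classes of chordal graphs. These results are sufficient conditions. An exact criterion is known for tetrahedral curves, that is, for $n=4$ and $|J_i|=2$, by Francisco, Migliore, and Nagel \cite{FMN}. See \cite{HVT} for a survey.

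Our first main result, Theorem~\ref{t.main}, is that \emph{$I$ is componentwise linear whenever its crossing graph is admissible, and every other graph is the crossing graph of an ideal \eqref{e.I} that is not componentwise linear}. The two cases in \cite{FVT} have crossing graphs with at most three vertices and with no edges, respectively. The case in \cite{MM} gives a star together with isolated vertices. When any three of the sets cover $[n]$, our method yields a necessary and sufficient condition on the sets themselves (Proposition~\ref{p.triples}).

Our second main result, Theorem~\ref{t.four}, settles the case $s=4$ completely. \emph{An intersection of four Veronese ideals fails to be componentwise linear exactly when the sets form a special cycle of length four and some monomial, in variables lying in at least two of the sets, has degree $a_i-1$ in the variables of $J_i$ for every $i$.} For $s=5$, we show in Theorem~\ref{t.five} that all choices of exponents give componentwise linear ideals if and only if the sets avoid four explicit configurations. Theorem~\ref{t.graphs} gives classifications of the same kind, for every $s$, when the $J_i$ are the edges of a graph or the complements of those edges.

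The proofs rest on two reductions that apply to arbitrary families of sets. Theorem~\ref{t.dom} shows that only variables lying in pairwise incomparable collections of the $J_i$ need to be considered. Theorem~\ref{t.components} shows that the connected components of the crossing graph can be treated separately. We prove these in Sections~\ref{s.remove} and~\ref{s.cross}, after some preliminaries. Sections~\ref{s.four} through~\ref{s.five} contain the classifications. In Section~\ref{s.apps} we give applications to symbolic powers, simplicial complexes, and fat points.

\section{Preliminaries} \label{s.prelims}

Our inductions delete variables and lower exponents, so we work with slightly more general data. For a finite set $V$, let $R_V=k[x_v\mid v\in V]$. For $u\in\Z^V$ and $J\subseteq V$, put $u(J)=\sum_{v\in J}u_v$ and $|u|=u(V)$. Vectors are compared coordinatewise, $u\vee u'$ is the coordinatewise maximum, $e_v$ is a unit vector, and $\one_J$ is the indicator vector of $J$.

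A {\bf family} on $V$ is a list $\J=(J_1,\dots,J_s)$ of subsets of $V$, called its members. Empty and repeated members are allowed. The {\bf type} of $v\in V$ is $\sigma(v)=\{i\mid v\in J_i\}$, and $\chi_v\in\Z^s$ is the indicator vector of $\sigma(v)$. The restriction of $\J$ to $W\subseteq V$ is the family $\J|_W=(J_1\cap W,\dots,J_s\cap W)$ on $W$. We abbreviate $\J|_{V\setminus\{v\}}$ to $\J-v$.

\begin{definition}
For $a\in\Z^s$ and $d\in\Z$, let
\[ B(\J,a,d)=\{u\in\N^V \mid |u|=d \text{ and } u(J_i)\ge a_i \text{ for all } i\},\]
and let $L(\J,a,d)\subseteq R_V$ be generated by the monomials $x^u$ with $u\in B(\J,a,d)$. We call this ideal a {\bf piece} of $\J$. It is {\bf linear} if its regularity is at most $d$, that is, if it is zero or has a linear resolution. The family $\J$ is {\bf universally linear} if all of its pieces are linear.
\end{definition}

For the ideal \eqref{e.I} we have $(I_d)=L(\J,a,d)$. Thus a universally linear family gives a componentwise linear ideal for every choice of exponents.

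Let $B=B(\J,a,d)$. A member $J_i$ is {\bf tight} at $u\in B$ if $u(J_i)=a_i$. A {\bf swap} replaces $u$ by $u+e_v-e_p$, where $p\neq v$. If $u\in B$ and $u_p>0$, the result lies in $B$ unless some tight member contains $p$ but not $v$. Note also that if $c\in\N^{V\setminus W}$, then the vectors $y\in\N^W$ with $y+c\in B$ generate a piece of $\J|_W$ of degree $d-|c|$.

We use the following standard facts about regularity without comment (see \cite[Section 20.5]{E}).
\begin{itemize}
\item If $0\to A\to A'\to A''\to0$ is exact, then $\reg A''\le\max\{\reg A',\reg A-1\}$ and $\reg A\le\max\{\reg A',\reg A''+1\}$.
\item The regularity of an $R_W$-module is unchanged if we extend scalars to $R_V$, or if we let the new variables act as zero.
\item For an ideal $L$ we have $\reg L/x_wL=\reg L$.
\item For ideals $P$ and $Q$ in disjoint sets of variables, $\reg PQ=\reg P+\reg Q$.
\end{itemize}

Part (a) of the next lemma is the restriction lemma of \cite[Lemma 4.4]{HHZ}. Part (b) is also well known; compare \cite{BHZ}.

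\begin{lemma}\label{l.restrict}
Let $B\subseteq\N^V$ consist of vectors of degree $d$, and suppose that $(x^u\mid u\in B)$ has a linear resolution.
\begin{enumerate}
\item[(a)] For every $b\in\N^V$, the ideal $(x^u\mid u\in B,\ u\le b)$ is zero or has a linear resolution.
\item[(b)] Any $u,u'\in B$ are joined by a sequence of swaps through elements of $B$ lying below $u\vee u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b). In multidegree $b=u\vee u'$, the free module on the generators has a basis indexed by the $y\in B$ with $y\le b$. The difference of the basis elements for $u$ and $u'$ is a syzygy, so it is a combination of multiples of linear syzygies. These multiples are spanned by differences of basis elements whose indices differ by a swap. Hence $u$ and $u'$ are connected by swaps.
\end{proof}

By part (a), every restriction of a universally linear family is universally linear. So is every subfamily, since we may take $a_i=0$. In both cases the new crossing graph is a subgraph of the old one.

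We now describe the configurations that obstruct componentwise linearity.

\begin{definition}
Let $\Gamma$ be a graph without isolated vertices on a set $T\subseteq[s]$. The family $\J$ {\bf contains} $\Gamma$ if each edge of $\Gamma$ equals $T\cap\sigma(v)$ for some $v\in V$. It {\bf cocontains} $\Gamma$ if each edge equals $T\setminus\sigma(v)$ for some $v\in V$. A choice of one such $v$ for each edge is a {\bf witness set}.

A {\bf bowtie} consists of two triangles with exactly one common vertex. A {\bf dumbbell} is a bowtie, or two disjoint triangles joined by a path.
\end{definition}

A cycle contained in $\J$ is what is usually called a special cycle of the hypergraph $\J$. Observe that $\J$ contains a $4$-cycle if and only if it cocontains one.

\begin{proposition}\label{p.obstruct}
Let $\J$ have nonempty members. In each of the following cases, there are positive exponents for which the ideal \eqref{e.I} is not componentwise linear.
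\begin{enumerate}
\item[(a)] $\J$ contains a cycle of length $\ell\ge4$ with $\ell\ne5$.
\item[(b)] $\J$ cocontains a cycle of length at least four, or contains or cocontains a dumbbell. Moreover, if $T$ is the vertex set of this graph and $W$ is the witness set, then each $J_i$ with $i\notin T$ omits at most one element of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $T$ be the vertex set of the cycle and $W$ a witness set. The sets $J_i\cap W$ with $i\in T$ are the edges of an $\ell$-cycle $C$ on $W$. A cycle is sequentially Cohen-Macaulay only if its length is $3$ or $5$ \cite[Proposition 4.1]{FVT2}, so the cover ideal of $C$ is not componentwise linear. Hence one of its squarefree components has no linear resolution \cite[Proposition 1.5]{HH}. In other words, for some $r$ the ideal
\[ P=(x^{\one_W-\one_Y}\mid Y \text{ is an independent set of $C$ of size $r$}) \]
is nonzero and has no linear resolution.

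Let $W'\subseteq V\setminus W$ be a minimal set meeting every member that is disjoint from $W$. Put $b=(r+1)\one_W+\one_{W'}$ and $d=|b|-r$. Let $a_i=b(J_i)-1$ for $i\in T$, and let $a_i=1$ otherwise. We determine the $y\ge0$ for which $b-y\in B(\J,a,d)$.

By minimality, each $v\in W'$ is the only element of $W\cup W'$ in some member, so $y_v=0$. The conditions for $i\in T$ say that $y(J_i)\le 1$, so $y=\one_Y$ for an independent set $Y$ of size $r$. For such $y$ the remaining conditions hold. Thus the generators of $(I_d)$ dividing $x^b$ generate a monomial multiple of $P$, and Lemma~\ref{l.restrict}(a) applies.

(b) Put $a_i=1$ for $i\notin T$. The corresponding conditions hold for every $y\in\N^W$ with at least two nonzero coordinates. By Lemma~\ref{l.restrict}(a), it suffices to choose $d$ and the other exponents so that $L(\J|_W,a,d)$ is not linear. Identify $W$ with the edge set of the graph, and let $\delta_i(y)$ be the sum of the $y_e$ over the edges $e$ at $i$. For $i\in T$, we have $y(J_i)=\delta_i(y)$ if the graph is contained in $\J$, and $y(J_i)=|y|-\delta_i(y)$ if it is cocontained.

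For a cocontained cycle, take $d=2$ and all $a_i=1$. The generators correspond to pairs of disjoint edges. So the piece is the edge ideal of the complement of a cycle of length at least four, which is not linear by Fr\"oberg's theorem \cite{Fro}.

For a dumbbell, we assign weights to the edges so that the sum at every vertex is zero. In the first triangle, give weight $1$ to the two edges at the vertex of attachment and weight $-1$ to the third edge. Continue with $-2,2,-2,\dots$ along the path, and use $\pm(1,1,-1)$ on the second triangle. Write this weight vector as $u-u'$, where $u,u'\in\N^W$ have disjoint supports. Each of $u$ and $u'$ involves both triangles. Moreover, $c_i:=\delta_i(u)=\delta_i(u')\in\{1,2\}$ and $d:=|u|=|u'|\ge3$.

Take $a_i=c_i$ in the contained case and $a_i=d-c_i$ in the cocontained case. Then $u,u'\in B(\J|_W,a,d)$. Since $\sum c_i=2d$, every $y$ in this set has $\delta_i(y)=c_i$ for all $i\in T$. A swap changes some $\delta_i$, so $u$ and $u'$ are not joined by swaps. Now apply Lemma~\ref{l.restrict}(b).
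\end{proof}

\section{Removing a variable} \label{s.remove}

In this section we give three conditions under which a variable can be removed from the problem. Throughout, $B=B(\J,a,d)$ and $L=L(\J,a,d)$. For $v\in V$, put
\[ L_v^0=L(\J-v,a,d)\qquad\text{and}\qquad L_v^+=L(\J,a-\chi_v,d-1).\]
Then $L=x_vL_v^++L_v^0R_V$. We say that $v$ is {\bf shedding} for $B$ if either $u_v=0$ for all $u\in B$, or for every $u\in B$ with $u_v=0$ there is a $p$ with $u+e_v-e_p\in B$. The first lemma is the familiar vertex splitting argument; see \cite{MK}.

\begin{lemma}\label{l.shed}
If $v$ is shedding for $B$, and $L_v^0$ and $L_v^+$ are linear, then $L$ is linear.
\end{lemma}

\begin{proof}
If $u_v=0$ for all $u\in B$, then $L=L_v^0R_V$. Otherwise $L_v^0\subseteq L_v^+$, so $x_vL_v^+\cap L_v^0R_V=x_vL_v^0R_V$. The exact sequence
\[0\to x_vL_v^0R_V\to x_vL_v^+\oplus L_v^0R_V\to L\to0\]
gives $\reg L\le d$.
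\end{proof}

The next lemma is a variation on the exchange arguments in \cite{FVT,MM,FMR}.

\begin{lemma}\label{l.up}
Suppose that no two members omitting $v$ cross. Then $v$ is shedding for $B$. Consequently, if $\J-v$ is universally linear, then so is $\J$.
\end{lemma}

\begin{proof}
Any two members omitting $v$ are nested or disjoint. Suppose that $u,u'\in B$ satisfy $u_v=0<u'_v$. Let $Z$ be the union of the members that omit $v$ and are tight at $u$. It is the disjoint union of the maximal ones, so $u(Z)\le u'(Z)<d$. Hence $u_p>0$ for some $p\notin Z$, and then $u+e_v-e_p\in B$. The last assertion follows from Lemma~\ref{l.shed} by induction on $d$.
\end{proof}

For the other two reductions we study $L/x_wL$ for a fixed $w\in V$. Call $m\in\N^V$ {\bf critical} for $L$ if $m_w\ge1$, $x^m\in L$, and $x^{m-e_w}\notin L$. As a module over $R_{V\setminus\{w\}}$, the quotient $L/x_wL$ is graded by the exponent of $x_w$. Thus
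\begin{equation}\label{e.critical}
L/x_wL=L_w^0\oplus N(L),\qquad \reg L=\max\{\reg L_w^0,\ \reg N(L)\},
\end{equation}
where $N(L)$ has a basis of monomials $x^m$ with $m$ critical. For $p\ne w$, multiplication by $x_p$ sends $x^m$ to $x^{m+e_p}$ if $m+e_p$ is critical, and to zero otherwise. If $m$ is critical, then every $u\in B$ with $u\le m$ has $u_w=m_w$.

\begin{proposition}\label{p.down}
Suppose that no two members containing $w$ cross and that $L_w^0$ is linear. Suppose also that $\J|_Z$ is universally linear whenever $Z$ is a union of complements of members containing $w$. Then $L$ is linear. In particular, if no two members containing $w$ cross and $\J-w$ is universally linear, then so is $\J$.
\end{proposition}

\begin{proof}
The complements of the members containing $w$ are pairwise nested or disjoint. For $u\in B$, let $Z(u)$ be the union of the sets $V\setminus J_i$ for which $w\in J_i$ and $J_i$ is tight at $u$. Write $u\sim u'$ if $Z(u)=Z(u')$ and the two vectors agree outside this set. We claim that
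\begin{equation}\label{e.sim}
\text{if $u,u'\in B$ and $u'\le u$ outside $Z(u)$, then $u\sim u'$.}
\end{equation}
Indeed, $Z(u)$ is the disjoint union of its maximal sets $K=V\setminus J_i$, and each satisfies $u'(K)\le d-a_i=u(K)$. Since $|u|=|u'|$, all these inequalities are equalities, and $u'=u$ outside $Z(u)$. Hence $Z(u)\subseteq Z(u')$. We may now exchange the roles of $u$ and $u'$, and \eqref{e.sim} follows.

Let $m$ be critical, and let $u\in B$ satisfy $u\le m$. Then $m-u$ is supported on $Z(u)$. For if $m_p>u_p$ with $p\notin Z(u)$, then $p\neq w$, and $u+e_p-e_w$ is an element of $B$ below $m-e_w$. Conversely, let $u\in B$ have $u_w\ge1$, and let $y\ge0$ be supported on $Z(u)$. Then $u+y$ is critical, because an element of $B$ below $u+y-e_w$ would contradict \eqref{e.sim}. By \eqref{e.sim} again, the class of $u$ is determined by $u+y$.

It follows that $N(L)$ is a direct sum indexed by the classes of vectors $u\in B$ with $u_w\ge1$. Fix such a class, put $Z=Z(u)$, and let $c$ be the part of $u$ outside $Z$. By \eqref{e.sim}, the class consists of all elements of $B$ that agree with $c$ outside $Z$. The corresponding summand is therefore $x^cP$, where $P\subseteq R_Z$ is a piece of $\J|_Z$ of degree $d-|c|$, and the variables outside $Z$ act as zero. Its regularity is at most $d$, so $L$ is linear by \eqref{e.critical}.
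\end{proof}

We say that $v$ {\bf dominates} $w$ if $v\ne w$ and $\sigma(w)\subseteq\sigma(v)$. The following reduction is the main tool of the paper. It makes no assumption on which members cross.

\begin{theorem}\label{t.dom}
Suppose that $v$ dominates $w$. If $\J-v$ and $\J-w$ are universally linear, then so is $\J$.
\end{theorem}

\begin{proof}
The piece $L_w^0$ is linear, so by \eqref{e.critical} we must show that $\reg N(L)\le d$. Adding $e_v-e_w$ to a vector $u$ does not decrease any $u(J_i)$. Hence
\begin{equation}\label{e.borel}
\text{if $m$ is critical, $u\in B$, and $u\le m$, then $u_v=m_v$ and $u_w=m_w$.}
\end{equation}
Indeed, if $u_v<m_v$, then $u+e_v-e_w$ is an element of $B$ below $m-e_w$. In particular, if $m$ is critical, then $m_v\le d$ and $m+e_v$ is not critical. Thus $x_v$ annihilates $N(L)$, and $N(L)=N_0\oplus\cdots\oplus N_d$, where $N_j$ is spanned by the critical monomials with $m_v=j$.

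Fix $j$. Let $\widetilde B$ be the set of $u\in\Z^V$ such that $|u|=d$, $u(J_i)\ge a_i$ for all $i$, and
\[ u_v=j,\qquad u_w\ge -j,\qquad u_p\ge0\ \text{ for } p\ne v,w.\]
The translation $\phi(u)=u+j(e_w-e_v)$ maps $\widetilde B$ bijectively onto $B(\J-v,a',d)$, where $a'=a-j(\chi_v-\chi_w)$. By hypothesis, $L'=L(\J-v,a',d)$ is linear.

\medskip
\noindent{\bf Claim:} Let $m\in\N^V$ have $m_v=j$ and $m_w\ge1$. Then $m$ is critical for $L$ if and only if $\phi(m)$ is critical for $L'$.
\medskip

The second condition says that some element of $\widetilde B$ lies below $m$ and none lies below $m-e_w$. Suppose that it holds, and take $u\in\widetilde B$ below $m$. Then $u_w=m_w\geq 1$, so $u\in B$ and $x^m\in L$. If some $u'\in B$ were below $m-e_w$, then $u'+(j-u'_v)(e_v-e_w)$ would be an element of $\widetilde B$ below $m-e_w$. Hence $m$ is critical for $L$.

Conversely, let $m$ be critical for $L$, and take $u\in B$ below $m$. By \eqref{e.borel}, $u\in\widetilde B$ and $u_w=m_w$. Suppose that some $u'\in\widetilde B$ lies below $m-e_w$. Lemma~\ref{l.restrict}(b), applied to $L'$, joins $u$ to $u'$ by swaps through elements of $\widetilde B$ below $m$. A swap changes the $w$-coordinate by at most one, so one of these elements $u''$ has $u''_w=m_w-1\ge0$. Then $u''\in B$ and $u''\le m-e_w$, which is impossible. This proves the claim.

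The map $\phi$ preserves degrees and commutes with adding $e_p$ for $p\ne v,w$. By the claim, it identifies $N_j$, as a module over $R_{V\setminus\{v,w\}}$, with the direct summand of $N(L')$ on which the exponent of $x_w$ exceeds $j$. Therefore $\reg N_j\le\reg L'\le d$.
\end{proof}

Induction on $|V|$ gives the following consequence.

\begin{corollary}\label{c.sperner}
A family $\J$ is universally linear if and only if $\J|_W$ is universally linear for every $W\subseteq V$ whose elements have pairwise incomparable types.
\end{corollary}

\section{The crossing graph} \label{s.cross}

We first reduce to connected crossing graphs, and then prove the main theorem. The {\bf halves} of a member $J$ are $J$ and $V\setminus J$. We say that $J$ {\bf splits} a set $X$ if both of its halves meet $X$. Thus $J$ crosses $K$ exactly when $J$ splits both halves of $K$.

\begin{lemma}\label{l.glue}
Let $V$ be the disjoint union of nonempty sets $M$ and $M'$, and let $\J$ be the union of two families $\J_1$ and $\J_2$ on $V$. Suppose that no member of $\J_1$ splits $M'$ and that no member of $\J_2$ splits $M$. If $\J_1$ and $\J_2$ are universally linear, then so is $\J$.
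\end{lemma}

\begin{proof}
Fix $a$ and $d\ge0$, and choose $q\in M'$. For $0\le t\le d$, let $P_t\subseteq R_M$ be generated by the $x^y$ with $|y|=t$ for which $y+(d-t)e_q$ satisfies the inequalities coming from $\J_1$. Define $Q_t\subseteq R_{M'}$, generated in degree $d-t$, in the same way from $\J_2$. The inequalities from $\J_1$ involve the coordinates in $M'$ only through their sum, and similarly for $\J_2$ and $M$. Hence
\[ L(\J,a,d)=\sum_{t=0}^d P_tQ_t .\]

Each $P_t$ is a piece of $\J_1|_M$, and $\sum_tP_tx_q^{d-t}$ is a piece of $\J_1|_{M\cup\{q\}}$. All of these are linear. Applying Lemma~\ref{l.restrict}(b) to the latter ideal shows that, for any monomial $f$, the integers $t$ with $f\in P_t$ form an interval.

For $t<d$, the ideal $P_{t+1}+x_qP_t$ is obtained from a piece of $\J_1|_{M\cup\{q\}}$ of degree $t+1$ by discarding the generators divisible by $x_q^2$. By Lemma~\ref{l.restrict}(a), its regularity is at most $t+1$. The exact sequence of $R_{M\cup\{q\}}$-modules
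\[0\to x_q(P_t\cap P_{t+1})\to P_{t+1}\oplus x_qP_t\to P_{t+1}+x_qP_t\to0\]
then gives $\reg(P_t\cap P_{t+1})\le t+1$. By symmetry, the $Q_t$ have the same interval property, and $\reg(Q_t\cap Q_{t+1})\le d-t$.

For any monomial of $R_V$, the $t$ for which it lies in $P_tQ_t$ therefore form an interval. So the sequence
\[0\to\bigoplus_{t=0}^{d-1}(P_t\cap P_{t+1})(Q_t\cap Q_{t+1})\to\bigoplus_{t=0}^dP_tQ_t\to L(\J,a,d)\to0\]
is exact: in each multidegree it is zero or the augmented chain complex of a path. The first two terms have regularity at most $d+1$ and $d$, respectively. Thus $\reg L(\J,a,d)\le d$.
\end{proof}

The combinatorial step in the next proof is the usual decomposition of a set system into overlap components.

\begin{theorem}\label{t.components}
A family is universally linear if and only if the members in each connected component of its crossing graph form a universally linear family.
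\end{theorem}

\begin{proof}
Only sufficiency needs proof. A member equal to $\emptyset$ or $V$ crosses nothing, and its inequality holds for all or for none of the vectors of a given degree. We may therefore discard such members. We induct on the number of components, and may assume that there are at least two.

Fix $r\in V$, and let $J^\circ\ne\emptyset$ be the half of $J$ that omits $r$. Two members $J$ and $K$ fail to cross exactly when $J^\circ$ and $K^\circ$ are nested or disjoint. We use the following observation.
\begin{equation}\label{e.overlap}
\text{If $J^\circ\subseteq K^\circ$, and $E$ crosses $J$ but not $K$, then $E^\circ\subsetneq K^\circ$.}
\end{equation}
Indeed, $E^\circ$ meets $J^\circ$ without containing it, so it meets $K^\circ$ without containing it.

Choose a component $C$ for which $\max_{J\in C}|J^\circ|$ is smallest, and put $M=\bigcup_{J\in C}J^\circ$. No member of $C$ splits $V\setminus M$, and this set contains $r$. Let $K\notin C$, and suppose that $K^\circ$ meets $J^\circ$ for some $J\in C$. If $K^\circ\subsetneq J^\circ$, then \eqref{e.overlap} gives $E^\circ\subsetneq J^\circ$ for every $E$ in the component of $K$, contrary to the choice of $C$. So $J^\circ\subseteq K^\circ$, and \eqref{e.overlap} gives $M\subseteq K^\circ$. Hence no member outside $C$ splits $M$. Lemma~\ref{l.glue} and induction finish the proof.
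\end{proof}

The next lemma lets us apply Theorem~\ref{t.dom}.

\begin{lemma}\label{l.leaf}
If the crossing graph $G$ of $\J$ is connected and admissible, and $s\ge4$, then some element of $V$ dominates another.
\end{lemma}

\begin{proof}
We identify members with vertices of $G$. Suppose that $E$ splits a half $X$ of $K$ but does not cross $K$. Then $E$ does not split $V\setminus X$, so a half of $E$ is properly contained in $X$. In particular, every member crossing $E$ also splits $X$.

Since $s\ge 4$, the graph $G$ has a leaf. Let $K$ be a leaf with neighbor $J$. No vertex of $G-\{J,K\}$ splits both halves of $K$. By the previous paragraph, if one vertex of a component of $G-\{J,K\}$ splits a given half of $K$, then all vertices of that component do.

Call a half of $K$ \emph{clean} if it is not split by any vertex of the triangle of $G$ other than $J$. (If $G$ is a tree, both halves are clean.) The vertices of the triangle other than $J$ lie in a single component of $G-\{J,K\}$, so $K$ has a clean half. Choose the leaf $K$ and its clean half $X$ with $|X|$ as small as possible.

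Suppose that a member other than $J$ splits $X$. Its component in $G-\{J,K\}$ contains no vertex of the triangle. That component is thus a tree joined to $J$ by a single edge, and so it contains a leaf $K'$ of $G$. Since $K'$ splits $X$ and does not cross $K$, it has a half $X'\subsetneq X$.

A vertex of the triangle that splits $X'$ also splits $X$, so it must be $J$. But $J$ splits $V\setminus X\subseteq V\setminus X'$. So if $J$ splits $X'$, then $J$ is the neighbor of $K'$. Hence $X'$ is a clean half of $K'$, contradicting minimality.

Therefore $J$ is the only member that splits $X$. Any $v\in X\cap J$ dominates any $w\in X\setminus J$.
\end{proof}

\begin{theorem}\label{t.main}
For a graph $G$ on $[s]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is admissible.
\item[(ii)] Every family with crossing graph $G$ is universally linear.
\item[(iii)] Every intersection of Veronese ideals with crossing graph $G$ is componentwise linear.
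\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Subgraphs of admissible graphs are admissible, so we may induct on $|V|+s$. The case $V=\emptyset$ is trivial. By Theorem~\ref{t.components}, we may assume that $G$ is connected. If $s\ge4$, apply Lemma~\ref{l.leaf} and Theorem~\ref{t.dom}. If $s\le3$, choose $v$ in the intersection of two crossing members, or choose $v$ arbitrarily if no two members cross. In either case no two members omitting $v$ cross, and Lemma~\ref{l.up} applies.

(ii) $\Rightarrow$ (iii) is immediate.

(iii) $\Rightarrow$ (i). Let $V$ be the disjoint union of $\{0\}$, $[s]$, and the edge set of $G$. Let $J_i$ consist of all elements of $V$ except $i$ and the edges at $i$. The crossing graph of this family is $G$, and $J_i\cup J_j\ne V$ exactly when $ij$ is an edge of $G$. Each element of $V$ is omitted by at most two members.

Suppose that $G$ is not admissible. Then $G$ has a cycle of length at least four or a dumbbell as a subgraph. Indeed, if every cycle is a triangle, then some component has two triangles. They cannot share an edge, and if they are disjoint we join them by a shortest path. Our family cocontains this subgraph, and the members indexed outside its vertex set contain the whole witness set. By Proposition~\ref{p.obstruct}(b), (iii) fails.
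\end{proof}

The same argument gives the exact statement one step beyond the hypothesis $J_i\cup J_j=[n]$ of \cite[Theorem 3.1]{FVT}.

\begin{proposition}\label{p.triples}
Let $J_1,\dots,J_s\subseteq[n]$ be nonempty, and let $\Gamma$ be the graph on $[s]$ in which $i$ and $j$ are adjacent when $J_i\cup J_j\ne[n]$. If $\Gamma$ is admissible, then the ideal \eqref{e.I} is componentwise linear for all exponents. The converse holds if $J_i\cup J_j\cup J_l=[n]$ for all distinct $i,j,l$.
\end{proposition}

\begin{proof}
The crossing graph is a subgraph of $\Gamma$, which gives the first assertion. Under the extra hypothesis, an element outside $J_i\cup J_j$ lies in all the other members. So the last paragraph of the preceding proof applies with $\Gamma$ in place of $G$.
\end{proof}

\begin{example}
The crossing graph of
\[(x_1,x_2)^{a_1}\cap(x_2,x_3)^{a_2}\cap(x_1,x_3,x_4)^{a_3}\cap(x_4,x_5)^{a_4}\cap(x_5,x_6)^{a_5}\]
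is a triangle with a path attached. So this ideal is componentwise linear for all exponents. No two of the sets cover $[6]$, and neither the sets nor their complements form a totally balanced hypergraph.
\end{example}

\section{The intersection of four Veronese ideals} \label{s.four}

When $s=4$, componentwise linearity can depend on the exponents. The following theorem describes this dependence exactly.

\begin{theorem}\label{t.four}
The ideal $I=\mf_{J_1}^{a_1}\cap\mf_{J_2}^{a_2}\cap\mf_{J_3}^{a_3}\cap\mf_{J_4}^{a_4}$ fails to be componentwise linear if and only if both of the following hold.
\begin{enumerate}
\item[(i)] The family $\J=(J_1,J_2,J_3,J_4)$ contains a $4$-cycle.
\item[(ii)] There is a vector $c\in\N^n$, supported on elements that lie in at least two of the $J_i$, such that $c(J_i)=a_i-1$ for $i=1,\dots,4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) and (ii) hold. After renumbering the sets, there are elements $v_1,v_2,v_3,v_4$ of types $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,1\}$. Put
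\[u=c+e_{v_1}+e_{v_3},\qquad u'=c+e_{v_2}+e_{v_4},\qquad b=u\vee u',\qquad d=|c|+2.\]
Then $u,u'\in B(\J,a,d)$, and $b(J_i)=a_i+1$ for all $i$.

An element of $B(\J,a,d)$ below $b$ has the form $b-e_p-e_q$, where $\sigma(p)$ and $\sigma(q)$ are disjoint. These types have at least two elements each, so they partition $[4]$ into two pairs. A swap between two such elements keeps one of $p$ and $q$, and hence keeps the partition. But $u$ and $u'$ give different partitions. By Lemma~\ref{l.restrict}(b), $(I_d)$ has no linear resolution.

For the converse, allow any four-member family $\J$ on a finite set $V$ and any $a\in\Z^4$. Call $(\J,a)$ \emph{good} if (i) or (ii) fails. We prove by induction on $|V|+d$ that $L=L(\J,a,d)$ is linear whenever $(\J,a)$ is good. Write $B=B(\J,a,d)$.

We may assume that $V\ne\emptyset$ and $d\geq1$. We may also assume that all $a_i\ge1$, since otherwise $L$ is a piece of a family with three members. For every $v$, the pair $(\J-v,a)$ is good, so $L_v^0$ is linear. If $|\sigma(v)|\ge2$, then $(\J,a-\chi_v)$ is good, so $L_v^+$ is linear as well.

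\medskip
\noindent{\bf Case 1: some type has at least three elements.} An element of this type is shedding by Lemma~\ref{l.up}, and Lemma~\ref{l.shed} applies.

\medskip
\noindent{\bf Case 2: some $w$ has $|\sigma(w)|\le1$.} We use Proposition~\ref{p.down}. The set $Z$ there is empty or has the form $V\setminus J_i$, so $\J|_Z$ has an empty member. Its crossing graph therefore has an isolated vertex and is admissible. By Theorem~\ref{t.main}, $\J|_Z$ is universally linear.

\medskip
\noindent{\bf Case 3: every type has two elements.} The types are the edges of a graph $\Gamma$ on $[4]$, and the crossing graph is a subgraph of $\Gamma$. If $\Gamma$ has no $4$-cycle, then it is admissible, and we are done. So assume that (i) holds. Then (ii) fails. Every $u\in B$ satisfies $\sum_iu(J_i)=2d$, so $B=\emptyset$ unless $2d\ge\sum_ia_i$.

Suppose first that $2d>\sum_i a_i$. After renumbering, $\{1,2\}$ and $\{3,4\}$ are types and $a_3+a_4<d$. Let $v$ have type $\{1,2\}$, and let $u\in B$ have $u_v=0$. If $Z$ is the union of those of $J_3$ and $J_4$ that are tight at $u$, then $u(Z)\le a_3+a_4<d$. So $u_p>0$ for some $p\notin Z$, and $u+e_v-e_p\in B$. Thus $v$ is shedding, and Lemma~\ref{l.shed} applies.

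Finally, suppose that $2d=\sum_ia_i$. Then all four members are tight at every element of $B$. For a pair $\tau\subset[4]$, let $V_\tau$ be the set of elements of type $\tau$. Given $u,u'\in B$, put $z_\tau=u(V_\tau)-u'(V_\tau)$. Then $\sum_{\tau\ni i}z_\tau=0$ for each $i$. Adding the equations for $i=1,2$ and subtracting those for $i=3,4$ gives $z_{\{1,2\}}=z_{\{3,4\}}$. The same holds for the other complementary pairs.

If $z\ne0$, then $z$ is positive on two complementary pairs. In that case $u\ge e_p+e_q$ for some $p$ and $q$ of complementary types, and $c=u-e_p-e_q$ satisfies (ii). This is a contradiction. Hence the numbers $n_\tau=u(V_\tau)$ do not depend on $u\in B$. So $L$ is zero or equals $\prod_\tau\mf_{V_\tau}^{n_\tau}$, which is linear.
\end{proof}

The proof also gives the following.

\begin{corollary}\label{c.four}
A family with at most four members is universally linear if and only if it contains no $4$-cycle.
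\end{corollary}

\begin{example}
Consider
\[ I=(x_1,x_2,x_5)^{a_1}\cap(x_2,x_3,x_5)^{a_2}\cap(x_3,x_4,x_5)^{a_3}\cap(x_4,x_1)^{a_4}.\]
In condition (ii) we must have $c_5=a_1+a_3-a_2-a_4$. Once $c_5$ is chosen, the other coordinates exist exactly when the remaining degrees are nonnegative. So $I$ fails to be componentwise linear if and only if
\[0\le a_1+a_3-a_2-a_4<\min\{a_1,a_2,a_3\}.\]
Without the variable $x_5$, the condition becomes $a_1+a_3=a_2+a_4$. This is a case of the theorem on tetrahedral curves in \cite{FMN}.
\end{example}

\section{Families arising from graphs} \label{s.graphs}

Tetrahedral curves generalize in two ways: to fat coordinate subspaces of codimension two, and to fat coordinate lines. In the first setting, Crispin and Emtander \cite{CE} asked which exponents on a chordal graph give a componentwise linear ideal. When all exponents are one, Woodroofe \cite{W} showed that it suffices for every chordless cycle to have length $3$ or $5$. We determine the graphs for which all exponents work.

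\begin{theorem}\label{t.graphs}
Let $H$ be a simple graph on $[n]$, with $n\geq 3$.
\begin{enumerate}
\item[(a)] The ideal $\bigcap_{e\in E(H)}\mf_e^{a_e}$ is componentwise linear for all positive $a_e$ if and only if every cycle of $H$ has length $3$ or $5$.
\item[(b)] The ideal $\bigcap_{e\in E(H)}\mf_{[n]\setminus e}^{a_e}$ is componentwise linear for all positive $a_e$ if and only if every cycle of $H$ has length $3$.
\end{enumerate}
Here cycles are not required to be induced. When the condition holds, the corresponding family is universally linear.
\end{theorem}

\begin{proof}
Necessity in (a) is Proposition~\ref{p.obstruct}(a). For (b), suppose that $H$ has a cycle of length at least four, and take a shortest one. The family cocontains a cycle of the same length. If the length is four, use Proposition~\ref{p.obstruct}(a). Otherwise the cycle has no chord, and Proposition~\ref{p.obstruct}(b) applies.

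For sufficiency, we allow any $n$ and show that the family $\J$ is universally linear. We induct on $n+|E(H)|$, and then on the degree $d$ of the piece $L=L(\J,a,d)$. For each vertex $v$, the family $\J-v$ consists of the family of $H-v$ and some members having a half of size one. These members cross nothing. So $\J-v$ is universally linear, by induction and Theorem~\ref{t.components}. By Lemma~\ref{l.shed}, it suffices to find a shedding element for $B=B(\J,a,d)$.

If $H$ has a vertex of degree at most one, we are done by Proposition~\ref{p.down} in case (a) and by Lemma~\ref{l.up} in case (b). Otherwise, since $H$ has no even cycle, each of its blocks is an edge or a cycle, and an end block is a cycle. Label the vertices of such a block $0,1,\dots,\ell-1$ in cyclic order, so that all except possibly $0$ have degree two in $H$.

(a) If some $a_e\le0$, we may delete $e$ and use induction. So assume that all $a_e\geq1$, and write $\alpha_i=a_{\{i,i+1\}}$, with indices modulo $\ell$. Suppose that a vertex $v$ of the block is not shedding. Then there is a $u\in B$ with $u_v=0$ that admits no swap into $v$. We have $u_{v+1}\ge\alpha_v\ge1$ and $u_{v-1}\ge\alpha_{v-1}\ge1$. Hence $\{v+1,v+2\}$ is tight at $u$ if $v+1\ne0$, and $\{v-2,v-1\}$ is tight at $u$ if $v-1\ne0$.

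Let $\ell=3$. If $1$ is not shedding, then $\alpha_2=u_2+u_0\ge\alpha_1+\alpha_0$. If $2$ is not shedding, then similarly $\alpha_0\ge\alpha_1+\alpha_2$. These inequalities are incompatible.

Let $\ell=5$. If $2$ is not shedding, then
\[\alpha_3+\alpha_0=u_3+(u_4+u_0)+u_1\ge\alpha_2+\alpha_4+\alpha_1.\]
If $3$ is not shedding, then similarly $\alpha_4+\alpha_1\ge\alpha_2+\alpha_3+\alpha_0$. Again these are incompatible.

(b) Here $\ell=3$, and the inequalities read $u_i+u_j\le c_{ij}$, where $c_{ij}=d-a_{\{i,j\}}$. Suppose that $1$ is not shedding. Then some element of $B$ is positive at $1$, so $d$, $c_{01}$, and $c_{12}$ are positive. There is also a $u\in B$ with $u_1=0$ that admits no swap into $1$.

If $u_0<c_{01}$ and $u_2<c_{12}$, we could swap from any element of the support of $u$. If $u_0=c_{01}$ and $u_2<c_{12}$, we could swap from $0$, and in the opposite case from $2$. Hence $c_{01}+c_{12}=u_0+u_2\le c_{02}$. If $2$ is not shedding either, then likewise $c_{02}+c_{12}\le c_{01}$. This contradicts $c_{12}>0$.
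\end{proof}

\section{The intersection of five Veronese ideals} \label{s.five}

With five sets, three new obstructions appear. The reductions of Section~\ref{s.remove} show that there are no others.

\begin{theorem}\label{t.five}
Let $\J=(J_1,\dots,J_5)$ be a family of nonempty subsets of $[n]$. The ideal \eqref{e.I} is componentwise linear for all positive exponents if and only if $\J$ contains neither a $4$-cycle nor a bowtie, and cocontains neither a $5$-cycle nor a bowtie.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{p.obstruct}, since bowties and $5$-cycles have vertex set $[5]$. For sufficiency, allow empty members. Suppose that $\J$ avoids the four configurations but is not universally linear, and that $|V|$ is minimal. Then every $\J-v$ is universally linear.

By Lemma~\ref{l.up} and Proposition~\ref{p.down}, each element of $V$ is omitted by two crossing members and lies in two crossing members. So every type has two or three elements. By Theorem~\ref{t.dom}, distinct elements have incomparable types.

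Call a pair in $[5]$ \emph{red} if it is a type, and \emph{blue} if its complement is a type. By incomparability, every red pair meets every blue pair. We also have:
\begin{equation}\label{e.color}
\text{a pair of one color has both colors or is disjoint from a pair of that color.}
\end{equation}
Indeed, if $\{i,j\}$ is red, then $J_i$ and $J_j$ cross, so some type is disjoint from $\{i,j\}$. If $\{i,j\}$ is blue, then again $J_i$ and $J_j$ cross, so some type contains $\{i,j\}$.

Let $e$ and $f$ be disjoint pairs with union $T$. Say that the partition $e\,|\,f$ is \emph{realized} if both $e$ and $f$ have the form $T\cap\sigma(v)$. This happens if $e$ and $f$ share a color, or if one of them has both colors. Two realized partitions of the same set $T$ give a $4$-cycle contained in $\J$.

\medskip
\noindent{\bf Case 1: both colors occur.} Suppose first that two disjoint pairs share a color, say $12$ and $34$. A pair of the other color meets both of them, so we may take it to be $13$. By \eqref{e.color}, either $13$ has both colors, or it is disjoint from a pair of its own color. Such a pair meets $12$ and $34$, so it is $24$. In either case $12\,|\,34$ and $13\,|\,24$ are realized, a contradiction.

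So no two disjoint pairs share a color. By \eqref{e.color}, every colored pair has both colors. Since some two members cross, $|V|\ge4$, and there are at least two colored pairs. They meet, so we may take them to be $12$ and $13$. Again $12\,|\,34$ and $13\,|\,24$ are realized.

\medskip
\noindent{\bf Case 2: only one color occurs.} Let $\Gamma$ be the graph of colored pairs. The crossing graph is a subgraph of $\Gamma$, so $\Gamma$ is not admissible, by Theorem~\ref{t.main}. The family $\J$ contains the subgraphs of $\Gamma$ if the color is red, and cocontains them if it is blue. Hence $\Gamma$ has no $4$-cycle and no bowtie.

The only dumbbell on five vertices is the bowtie, so $\Gamma$ has a $5$-cycle. Therefore the color is red. A chord would create a $4$-cycle, so $\Gamma$ is a $5$-cycle, and $\J$ is the family of edges of a pentagon on $V$. This family is universally linear by Theorem~\ref{t.graphs}(a), a contradiction.
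\end{proof}

\begin{remark}
We do not have a classification for $s\ge6$, where obstructions of a new kind occur. For example, take the sets
\[ \{1,2\},\ \{3,4\},\ \{5,6\},\ \{1,4,5,6\},\ \{1,2,3,6\},\ \{2,3,4,5\} \]
with exponents $1,1,1,2,2,2$. Then $(I_3)=(x_1x_3x_5,\,x_2x_4x_6)$ is not linear. However, a direct check shows that this family neither contains nor cocontains a dumbbell or a cycle of length at least four.
\end{remark}

\section{Applications: symbolic powers, combinatorics, and fat points} \label{s.apps}

\subsection{Totally balanced families and symbolic powers}
A family is {\bf totally balanced} if it contains no cycle, and {\bf balanced} if it contains no odd cycle. A totally balanced family on a nonempty set has a \emph{nest point}, that is, an element such that the members containing it form a chain \cite{BK}.

\begin{corollary}\label{c.balanced}
If $J_1,\dots,J_s$, or their complements, form a totally balanced family, then the ideal \eqref{e.I} is componentwise linear for all exponents. A balanced family of nonempty sets gives componentwise linear ideals for all positive exponents only if it is totally balanced.
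\end{corollary}

\begin{proof}
Total balancedness passes to restrictions, so we may induct on $|V|$. Remove a nest point of the family by Proposition~\ref{p.down}, or a nest point of the complements by Lemma~\ref{l.up}. The last statement follows from Proposition~\ref{p.obstruct}(a).
\end{proof}

For the facets of a simplicial tree, the first statement is due to Bijender, Kumar, and Kumar \cite{BKK}. The statement about complements applies to edge ideals. If $H$ is a graph, then $I(H)^{(t)}=\bigcap_A\mf_{[n]\setminus A}^t$, where $A$ runs over the maximal cliques of the complementary graph. By a theorem of Farber \cite{Far}, the maximal cliques of a graph form a totally balanced family exactly when the graph is strongly chordal.

\begin{corollary}
If the complement of $H$ is strongly chordal, then every symbolic power of the edge ideal $I(H)$ is componentwise linear.
\end{corollary}

The three classes of chordal graphs in \cite[Theorem 2.3]{FMR} are strongly chordal. Ahmed and Namiq \cite{AN} have shown that the conclusion can fail if the complement is only chordal.

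\subsection{Sequentially Cohen-Macaulay complexes}
A simplicial complex with minimal nonfaces $J_1,\dots,J_s$ is sequentially Cohen-Macaulay if and only if $\mf_{J_1}\cap\cdots\cap\mf_{J_s}$ is componentwise linear \cite{HH,HRW}. When all $a_i=1$, condition (ii) of Theorem~\ref{t.four} holds with $c=0$. Theorems~\ref{t.main} and~\ref{t.four} therefore give the following.

\begin{corollary}
A simplicial complex is sequentially Cohen-Macaulay if the crossing graph of its minimal nonfaces is admissible. A complex with four minimal nonfaces is sequentially Cohen-Macaulay if and only if these nonfaces contain no $4$-cycle.
\end{corollary}

\subsection{Fat points in multiprojective space}
A point of $\pr^{n_1}\times\cdots\times\pr^{n_r}$, where all $n_i\geq1$, is a {\bf coordinate point} if each of its projections is a coordinate vertex. Its ideal is generated by all but one of the variables from each factor. Two such ideals together involve every variable unless the points have the same projection to some factor. In \cite{FVT} the projections are required to be distinct. Proposition~\ref{p.triples} shows how far this requirement can be relaxed.

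\begin{corollary}
Let $P_1,\dots,P_s$ be distinct coordinate points of $\pr^{n_1}\times\cdots\times\pr^{n_r}$. Join $i$ and $j$ when $P_i$ and $P_j$ have the same projection to some factor. If the resulting graph is admissible, then every fat point scheme supported on $P_1,\dots,P_s$ has a componentwise linear ideal. The converse holds if no three of the points have the same projection to a factor.
\end{corollary}

\end{document}
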